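\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}

\begin{document}

\begin{center}
{\large\bf On the existence of relativistic radiation-mediated shocks\\ with Compton scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
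\end{center}

\begin{abstract}
We study stationary plane shocks of the relativistic Euler equations coupled to the frequency- and angle-dependent transfer equation. The photons undergo absorption of free--free type and Compton scattering by thermal electrons, with the exact Klein--Nishina kernel and without induced processes. We show that every supersonic equilibrium state is joined to its Rankine--Hugoniot partner by a shock profile. There is no restriction on the Mach number, the Lorentz factor, or the ratio of radiation pressure to gas pressure. We also show that the photon spectrum of every profile decays faster than any power.
\end{abstract}

\section{Introduction}

In supernova envelopes and gamma-ray burst outflows, the plasma entering a shock is slowed down mainly by the photons that it scatters. The structure of such \emph{radiation-mediated shocks} governs the light that they release (see \cite{LN}).

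We consider this structure in the rest frame of a plane shock. The speed of light, Boltzmann's constant and the electron mass are set to $1$. The gas has rest density $\rho$, temperature $T$ and four-velocity $U=(\Gamma,u,0,0)$, where $u>0$ and $\Gamma=\sqrt{1+u^2}$. Its pressure is $R\rho T$ and its specific internal energy is $c_vT$, where $c_v=R/(\gamma-1)$ and $4/3\le\gamma\le5/3$. The photons have a phase-space density $f(x,k)$, with $x\in\R$ and $k\in\R^3$. Put
\[
\nu=|k|,\qquad \mu=k_1/\nu,\qquad \eps=\nu(\Gamma-u\mu),\qquad M=e^{-\eps/T},
\]
so that $\eps$ is the photon energy in the frame of the gas. With constant fluxes $m,E,P$ of mass, energy and momentum, the equations are
\begin{equation}\label{sys}
\begin{cases}
\rho u=m,\\[2pt]
m(1+\gamma c_vT)\Gamma+\int\mu\nu f\,dk=E,\\[2pt]
m(1+\gamma c_vT)u+R\rho T+\int\mu^2\nu f\,dk=P,\\[2pt]
\displaystyle k_1\partial_xf=\eps\,\kappa(\rho,T,\eps)(M-f)+\int W(k,k')\Big(\frac{f(k')}{M(k')}-\frac{f(k)}{M(k)}\Big)\frac{dk'}{\nu'}.
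\end{cases}
\end{equation}
Induced processes are neglected, so the equilibrium spectrum $M$ is Wien's. The kernel $W$ is the thermal Compton kernel (see \cite{NP}):
\begin{equation}\label{kernel}
W(k,k')=c_0\rho\iint X\,j(\ell)M(k)\,\delta^{(4)}(\ell+k-\ell'-k')\,\frac{d\boldsymbol\ell}{\ell^0}\frac{d\boldsymbol\ell'}{\ell'^0},
\qquad X=\frac{\xi}{\xi'}+\frac{\xi'}{\xi}-\sin^2\vartheta .
\end{equation}
Here $c_0>0$, the photon momenta are regarded as null four-vectors, and $\ell,\ell'$ are electron four-momenta. The numbers $\xi=-\ell\cdot k$, $\xi'=-\ell\cdot k'$ and $\vartheta$ are the photon energies and the scattering angle in the rest frame of $\ell$. Finally $j=e^{-\omega/T}/Z(T)$, with $\omega=-\ell\cdot U$, is the Maxwell--J\"uttner probability density.

The absorption coefficient $\kappa$ is positive and continuous, and we assume throughout:
\begin{enumerate}
\item[(K1)] there are $\alpha_1\ge0$ and $0\le\alpha_2<4$ such that $C^{-1}(1+\eps)^{-\alpha_1}\le\kappa\le C(1+\eps^{-\alpha_2})$ for $(\rho,T)$ in any compact subset of $(0,\infty)^2$;
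\item[(K2)] $\kappa/\rho\to\infty$ when $\eps T/\rho\to0$ while $\eps$, $T$ and $1/\rho$ stay bounded.
\end{enumerate}
Kramers' free--free law $\kappa=\kappa_0\rho^2T^{-1/2}\eps^{-3}$ satisfies both conditions for every $\kappa_0>0$.

The theory of radiating shocks goes back to Zel'dovich and Raizer \cite{ZR}. Shocks dominated by Compton scattering were studied by Weaver \cite{Weaver} and by Blandford and Payne \cite{BP}. Relativistic profiles, for various models of the radiative processes, were computed in \cite{LB,BKSW,TBNN,Bel}. Ferguson, Morel and Lowrie \cite{FML} computed grey non-relativistic transport profiles, and named the fully relativistic system as a goal for future work. These works are formal or numerical.

The existence theorems in the literature, as far as we know them, concern a non-relativistic grey model without radiation pressure, in which the transfer equation is replaced by an elliptic equation for the heat flux. Weak shocks were treated by Lin, Coulombel and Goudon \cite{LCG} and, for general hyperbolic--elliptic systems, by Lattanzio, Mascia and Serre \cite{LMS}. Large shocks were treated in \cite{CGLL,Mascia}. In that model the profile equations are ordinary differential equations. No such reduction is available for \eqref{sys}, and we know of no result, even for weak shocks, on the following question.
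\begin{quote}
\emph{Does every admissible shock of the gas--radiation mixture have a steady structure, when the flow is relativistic and the photons obey the transfer equation with Compton scattering?}
\end{quote}

We answer it for \eqref{sys}. In equilibrium ($f=M$), gas and radiation form a single fluid. An equilibrium state $(u,T)$ is called \emph{supersonic} if $u/\Gamma$ exceeds the sound speed of this fluid. Such a state has exactly one partner with the same three fluxes (Lemma \ref{eos}). Shock profiles are defined in Definition \ref{def}.

\begin{Theorem}\label{main}
Let $m>0$, let $z_-=(u_-,T_-)$ be any supersonic equilibrium state, and let $z_+$ be the other equilibrium state with the same fluxes. Then \eqref{sys} has a shock profile from $z_-$ to $z_+$. Conversely, if a shock profile joins two different equilibrium states, then the upstream one is supersonic.
\end{Theorem}

We add three comments.
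\begin{itemize}
\item[-] Nothing is assumed small. The theorem covers slow radiation-dominated shocks, ultra-relativistic shocks, and arbitrarily weak free--free absorption.
\item[-] The photon density is continuous in $x$ for $\mu\ne0$. The gas variables may jump, at countably many points at most. Every jump is a compressive shock of the gas alone, that is, a \emph{subshock}.
\item[-] Photons gain energy by crossing the shock repeatedly \cite{BP}. Nevertheless no profile has a power-law tail; see Theorem \ref{tail}.
\end{itemize}

Because of this energy gain, the transfer equation has no maximum principle. Our substitute is Lemma \ref{source}. It combines absorption at low frequencies, electron recoil at high frequencies, and the conserved momentum flux in between. We then solve a viscous problem on $[-L,L]$ by the Leray--Schauder degree. Its boundary conditions are chosen so that the entropy flux keeps solutions off the boundary of the set on which the degree is computed. Finally we let $L\to\infty$. Using the degree on an approximate problem and then passing to an entire solution is a classical method for travelling fronts \cite{BNS}; see \cite{LS} for its use with a conserved norm in a partially dissipative system. The role of the entropy is familiar from viscous shock layers \cite{Weyl,Gilbarg}.

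Section \ref{s2} contains the notation and the facts we need about equilibrium states and the Compton operator. In Section \ref{s3} we solve the problem on a slab. In Section \ref{s4} we pass to the limit and prove Theorem \ref{main}. Section \ref{s5} treats the decay of the spectrum and lists what remains open.

\section{Preliminaries}\label{s2}

\subsection{Notation and function spaces}

Fix $m>0$. A \emph{state} is a pair $z=(u,T)\in(0,\infty)^2$, with $\rho=m/u$. All photon densities are invariant under rotations about the $k_1$-axis, so the transverse momentum fluxes vanish. Let $\cL$ be the space of such functions in $L^1(\R^3,\nu\,dk)$. Put $\R^3_*=\{k:k_1\neq0\}$ and $w(k)=(1+\nu)^{-5}$.

We write the last equation of \eqref{sys} as
\[
\mu\partial_xf=\cQ_zf:=\chi(M-f)+\cK f-\varsigma f,
\]
where
\[
\chi=\frac{\eps\kappa}{\nu},\qquad \cK f=\int K(k,k')f(k')\,dk',\qquad K=\frac{W(k,k')}{\nu\nu'M(k')},\qquad \varsigma=\frac1{\nu M(k)}\int W\frac{dk'}{\nu'} .
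\]
All these coefficients depend on $z$. Suppose that $\mu\partial_xf=\beta(x)\cQ_zf$ with $\beta\ge0$. For $\mu>0$ and $y<x$,
\begin{equation}\label{duh}
f(x,k)=e^{-\tau(y,x)}f(y,k)+\int_y^xe^{-\tau(t,x)}\frac{\beta}{\mu}(\chi M+\cK f)\,dt,\qquad \tau(y,x)=\int_y^x\frac\beta\mu(\chi+\varsigma)\,dt .
\end{equation}
The same formula holds for $\mu<0$ and $y>x$. Thus $f(x,k)$ is an average of $f(y,k)$ and of the values of $(\chi M+\cK f)/(\chi+\varsigma)$ at points where $\beta>0$.

The radiative fluxes, the gas entropy and the total entropy flux are
\begin{gather*}
r[f]=(F,\Pi)=\Big(\int\mu\nu f\,dk,\ \int\mu^2\nu f\,dk\Big),\qquad \Sigma[f]=\int\mu\,\eta(f)\,dk,\qquad \eta(f)=f-f\log f,\\
s(z)=c_v\log T+R\log u,\qquad \cS=ms(z)+\Sigma[f].
\end{gather*}
If $0\le f\le Aw$, then $|\eta(f)|\le C_Aw^{3/4}\in L^1(\R^3)$. Note also that $\Gamma F-u\Pi=\int\mu\eps f\,dk$.

For $r=(F,\Pi)$ define
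\[
\cT(u,r)=\frac{\Gamma(E-F)-u(P-\Pi)-m}{mc_v},\qquad \tilde p(u,r)=P-\Pi-\frac u\Gamma(E-F),\qquad G(u,r)=\frac{mR\,\cT}{u}-\tilde p .
\]
The second and third equations of \eqref{sys} are equivalent to $T=\cT(u,r[f])$ and $G(u,r[f])=0$. Direct computation gives
\begin{equation}\label{id}
m\,\partial_u\big[s(u,\cT(u,r))\big]=\frac{G}{\cT},\qquad P-\Pi=\Gamma^2\tilde p+mu(1+c_v\cT).
\end{equation}
In particular, every solution of \eqref{sys} with $f\ge0$ satisfies
\begin{equation}\label{apriori}
u<P/m,\qquad \Pi<P,\qquad T<\bar T:=P^2/(m^2R).
\end{equation}

\begin{Definition}\label{def}
A \emph{shock profile} from $z_-$ to $z_+$ is a pair $(z(x),f(x,k))$ with the following properties.
\begin{enumerate}
\item[(i)] The function $z$ is right-continuous, has left limits, and takes values in a compact subset of $(0,\infty)^2$. Moreover $0\le f\le Cw$, and $f(\cdot,k)$ is Lipschitz for each $k\in\R^3_*$.
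\item[(ii)] The first three equations of \eqref{sys} hold for all $x$, and the last one holds for a.e.\ $x$. The entropy flux $\cS$ is non-decreasing.
\item[(iii)] As $x\to\pm\infty$, we have $z(x)\to z_\pm$ and $f(x,\cdot)\to M_{z_\pm}$ in $\cL$.
\end{enumerate}
\end{Definition}

\subsection{Equilibrium states}

The Wien spectrum has energy density $aT^4$ with $a=24\pi$. In this subsection we allow any $a\ge0$; the value $a=0$ describes the gas alone. Put $v=u/m$ and
\[
e=c_vT+aT^4v,\qquad p=\frac{RT}v+\frac{aT^4}3,\qquad H=1+e+pv,\qquad \sigma=s+\frac43aT^3v .
\]
Then $T\,d\sigma=de+p\,dv=dH-v\,dp$. The equilibrium fluxes of energy, momentum and entropy are
\[
\sE=mH\Gamma,\qquad \sP=mHu+p,\qquad \sS=m\sigma .
\]
The sound speed is given by $c_s^2=-v^2p_v/H$. Here and below, a subscript $v$ denotes a derivative at fixed $\sigma$.

Given $E$ and $P$, put $\cE(u)=\Gamma E-uP-m$. Where $\cE(u)>0$, define $T^*(u)$ and $\Psi(u)$ by
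\begin{equation}\label{Tstar}
mc_vT^*+aT^{*4}u=\cE(u),\qquad \Psi(u)=\sS(u,T^*(u)).
\end{equation}
The next lemma is a version of the classical theory of the shock adiabat \cite{Weyl,Thorne}.

\begin{Lemma}\label{eos}
Let $a\ge0$. At most two states satisfy $\sE=E$ and $\sP=P$. There are exactly two if and only if one of them is supersonic. In that case call them $z_\pm$, with $u_+<u_-$. Then $z_-$ is supersonic, $z_+$ is subsonic, and $\cE>0$ on $(0,\infty)$. Moreover, $\Psi$ increases strictly on $(0,u_+]$, decreases strictly on $[u_+,u_-]$, and increases strictly on $[u_-,\infty)$. In particular, $S_\pm:=\sS(z_\pm)=\Psi(u_\pm)$ satisfy $S_-<S_+$.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} We show that $Hp_{vv}>3vp_v^2$.

Let a dot denote $-v\partial_v$ at fixed $\sigma$. Put $n=c_v/R\in[\frac32,3]$, $Y=4aT^3v/(3R)$ and $h=H-1=RT(n+1+Y)$. Since $\sigma/R=n\log T+\log v+Y+\text{const}$, we find
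\[
\frac{\dot T}T=\frac{1+Y}{n+3Y},\qquad \dot Y=\frac{(3-n)Y}{n+3Y},\qquad
\zeta:=\frac{\dot h}h=\frac{Y^2+5Y+n+1}{(n+3Y)(n+1+Y)}\in\Big(0,\frac23\Big].
\]
We have $(2Y+5)(n+1+Y)\ge Y^2+5Y+n+1$, so $\partial_Y\log\zeta\ge-3/(n+3Y)$. Hence
\[
\frac{\dot\zeta}{\zeta}\ge-\frac{3(3-n)Y}{(n+3Y)^2}\ge-\frac{3-n}{4n}\ge-\frac14 .
\]
Now $\dot h=-v^2p_v$ and $\ddot h+2\dot h=v^3p_{vv}$. Therefore
\[
v^3(hp_{vv}-3vp_v^2)=h^2\big(\dot\zeta+2\zeta(1-\zeta)\big)>0 .
\]
This gives $p_{vv}>0$, and the claim follows because $H>h$.

\textbf{Step 2.} We count the states.

The function $\sP(u,\cdot)$ increases from $mu$ to $\infty$. So $\sP=P$ defines a smooth curve $T=T^R(u)$, $0<u<P/m$. Let $E^R$ and $S^R$ be the values of $\sE$ and $\sS$ on it. At both ends $T^R\to0$ and $S^R\to-\infty$. Also $E^R\to m$ as $u\to0$.

Regard $\sP=m^2vH+p$ as a function of $(v,\sigma)$. Then $\sP_\sigma>0$ and
\[
\sP_v=m^2H+\Gamma^2p_v,\qquad \sP_{vv}=3m^2vp_v+\Gamma^2p_{vv}.
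\]
Thus $(S^R)'<0$ exactly at the supersonic states. Where $\sP_v=0$, Step 1 gives $\sP_{vv}=m^2(Hp_{vv}-3vp_v^2)/|p_v|>0$. So every critical point of $S^R$ is a non-degenerate maximum, and there is exactly one.

On the curve, $m\,d(Hu)=-dp$. Differentiating $\sE^2=m^2H^2+m^2(Hu)^2$ gives $dE^R=(T/\Gamma)\,dS^R$. So $E^R$ increases strictly from $m$ on the subsonic part and decreases strictly on the supersonic part. Since every state has $\sE>m$, the assertions on the number and type of the states follow. Moreover, $E^R>E$ on $(u_+,u_-)$ and $E^R<E$ outside $[u_+,u_-]$.

\textbf{Step 3.} We determine the sign of $\Psi'$.

Every state satisfies $\Gamma\sE-u\sP=m+me$ and $\sP-u\sE/\Gamma=p$. Hence $\cE(u_\pm)=me(z_\pm)>0$, so $T^*(u_\pm)=T_\pm$, and $\cE'(u_-)=-p(z_-)<0$. Since $\cE$ is convex, it is positive on $(0,u_-]$. At $(u,T^*(u))$ we have $\Gamma(\sE-E)=u(\sP-P)$, and so
\[
T^*\Psi'=\cE'+p=(\sP-P)-\frac u\Gamma(\sE-E)=\frac{\sP-P}{\Gamma^2}.
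\]
This is positive if $u\ge P/m$. If $u<P/m$, it has the sign of $T^*-T^R$, which is the sign of $\cE-me(u,T^R)=\Gamma(E-E^R)$. This proves the monotonicity as long as $\cE>0$. At a first zero of $\cE$ beyond $u_-$ we would have $\Psi\to-\infty$. That is impossible, since $\Psi$ is increasing there.
\end{proof}

Applying the lemma with $a=0$ and with the fluxes $E-F$, $P-\Pi$, we obtain:
\begin{equation}\label{two}
\parbox{0.85\textwidth}{For fixed $r$, the function $G(\cdot,r)$ has at most two zeros with $u>0$ and $\cT>0$. If it has two, the smaller one has strictly larger entropy $s(u,\cT(u,r))$.}
\end{equation}
From now on $a=24\pi$.

\subsection{Estimates for the Compton operator}

The factor $X$ is unchanged by the exchange $(\ell,k)\leftrightarrow(\ell',k')$, and $j(\ell)M(k)=j(\ell')M(k')$ on the support of the delta function. Hence $W(k,k')=W(k',k)$. Integrating out $\ell'$ in \eqref{kernel} gives
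\begin{equation}\label{red}
W(k,k')=c_0\rho M(k)\int X\,j(\ell)\,\delta(\xi-\xi'-q)\,\frac{d\boldsymbol\ell}{\ell^0},\qquad q=-k\cdot k'=\xi\xi'(1-\cos\vartheta).
\end{equation}

\begin{Lemma}\label{compton}
Let $u$ and $T$ be bounded above. With constants that depend only on these bounds, on $c_0$ and on $b$, we have:
\begin{enumerate}
\item[(i)] $C^{-1}\rho\,\nu^{-1}\log(1+\nu)\le\varsigma\le C\rho\,\nu^{-1}\log(1+\nu)$;
\item[(ii)] $\cK\phi\le C\rho\,\phi/(1+\nu)$, for $\phi=\nu^{-3}$ and for $\phi=(1+\nu)^{-b}$ with $b\ge5$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iii)] the maps $(z,k)\mapsto\varsigma\in\R$ and $(z,k)\mapsto K(k,\cdot)w\in L^1(\R^3)$ are continuous on $(0,\infty)^2\times(\R^3\setminus\{0\})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use three facts.
\begin{itemize}
\item[-] The ratios $\xi/\nu$ and $\xi'/\nu'$ lie between $(C\omega)^{-1}$ and $C\omega$.
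\item[-] Each moment $\int\omega^tj\,d\boldsymbol\ell/\ell^0$, $t\in\R$, is bounded above and below by positive constants, uniformly as $T\to0$.
\item[-] If $t=\max(\xi/\xi',\xi'/\xi)$, then $t/2\le X\le2t$.
\end{itemize}

(i) In the rest frame of $\ell$ we have $dk'/\nu'=\xi'\,d\xi'\,d\cos\vartheta\,d\varphi$. Integrating the delta function in $\cos\vartheta$ gives
\begin{equation}\label{loss}
\nu\varsigma=c_0\rho\int\Big(\frac{2\pi}{\xi}\int_{\xi/(1+2\xi)}^{\xi}X\,d\xi'\Big)j\,\frac{d\boldsymbol\ell}{\ell^0}.
\end{equation}
The bracket lies between $\pi\log(1+2\xi)$ and $4\pi\log(1+2\xi)$. By concavity of the logarithm, $\log(1+2\xi)/\log(1+\nu)$ lies between $(C\omega)^{-1}$ and $C\omega$. This proves (i).

(ii) Put $b=3$ in the case $\phi=\nu^{-3}$. Then $\phi$ is decreasing and $\phi(\nu')\le C\omega^b\phi(\xi')$. We use \eqref{red} with $k$ and $k'$ exchanged. The same computation gives
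\[
\nu\,\cK\phi\le C\rho\int\Big(\frac1\xi\int_{I(\xi)}\frac{\xi'}{\xi}\,\phi(\xi')\,d\xi'\Big)\omega^bj\,\frac{d\boldsymbol\ell}{\ell^0},\qquad I(\xi)=\Big\{\xi'\ge\xi:\ \frac1\xi-\frac1{\xi'}\le2\Big\}.
\]
If $\xi\le1/4$, then $I(\xi)\subset[\xi,\xi+4\xi^2]$, and the bracket is at most $C\xi\phi(\xi)$. If $\xi\ge1/4$, it is at most $C\phi(\xi)$, because $b>2$. Finally, $\min(\xi,1)\phi(\xi)\le C\omega^{b+1}\min(\nu,1)\phi(\nu)$. This proves (ii).

(iii) The continuity of $\varsigma$ follows from \eqref{loss}. Let $\mathbf k,\mathbf k'$ be the photon momenta in the frame of the gas. In that frame $\xi-\xi'=\omega(\eps-\eps')-\boldsymbol\ell\cdot(\mathbf k-\mathbf k')$. For $q>0$, we integrate \eqref{red} in the angle between $\boldsymbol\ell$ and $\mathbf k-\mathbf k'$ and get
\[
W=\frac{c_0\rho M(k)}{|\mathbf k-\mathbf k'|}\int_{\omega_*}^\infty\int_0^{2\pi}X\,j\,d\varphi\,d\omega .
\]
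Here $\omega_*\ge1$ is the larger root of $(\omega^2-1)|\mathbf k-\mathbf k'|^2=(\omega(\eps-\eps')-q)^2$. We have $X\le8\omega^2\max(\eps/\eps',\eps'/\eps)$. So $K$ is continuous in $(z,k,k')$ when $k$ and $k'$ are not parallel. Also $K\le C/|k-k'|$ when $z$, $k\ne0$ and $k'\ne0$ range over compact sets.

Since $w/\nu^{-3}\to0$ as $\nu\to0$ and as $\nu\to\infty$, part (ii) with $\phi=\nu^{-3}$ shows that small and large $\nu'$ contribute uniformly little to $\int Kw\,dk'$. Vitali's theorem now gives (iii).
\end{proof}

The next estimate replaces the maximum principle. It is essential that no lower bound on $u$ or $T$ is assumed.

\begin{Lemma}\label{source}
For every $\delta>0$ there is $C_\delta$ with the following property. If $u\le P/m$, $T\le2\bar T$, $A>0$, $0\le f\le Aw$ and $\Pi[f]\le2P$, then
\[
\chi M+\cK f\le(C_\delta+\delta A)(\chi+\varsigma)\,w\qquad\text{for all }k\ne0 .
\]
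\end{Lemma}

\begin{proof}
Since $M\le Cw$, only $\cK f$ has to be estimated. By Lemma \ref{compton}(i) and (ii), there is $\nu_1$ such that $\cK w\le\delta\varsigma w$ for $\nu\ge\nu_1$. For $\nu\le\nu_1$ we have $\cK w\le C(\rho/\kappa)\chi w$. By (K2) there is $t_0>0$ such that this is at most $\delta\chi w$ when $\eps T/\rho\le t_0$.

For the remaining pairs $(z,k)$, the numbers $\eps$, $T$ and $1/\rho$ are bounded above and their product exceeds $t_0$. So these pairs lie in a compact subset of $(0,\infty)^2\times(\R^3\setminus\{0\})$. On this set $\varsigma w\ge c>0$. By Lemma \ref{compton}(iii) and Dini's theorem, there is $\Lambda$ such that on this set
\[
\int\big(K(k,k')-\Lambda\mu'^2\nu'\big)_+w(k')\,dk'\le\delta c .
\]
Hence $\cK f\le\Lambda\Pi[f]+A\delta c\le(2\Lambda P/c+\delta A)\varsigma w$.
\end{proof}

\section{The viscous system on a slab}\label{s3}

Let $z_\pm$ be as in Theorem \ref{main}, with fluxes $E$ and $P$, and fix $u_*\in(u_+,u_-)$. Choose a continuous function $\beta(T,\Pi)$ with values in $[0,1]$. We require $\beta=1$ if $T\le\bar T$ and $\Pi\le P$, and $\beta=0$ if $T\ge2\bar T$ or $\Pi\ge2P$. For $L\ge1$ and $\lambda\in[0,1]$, consider on $[-L,L]$ the system
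\begin{equation}\label{slab}
\begin{cases}
u'=\lambda L\,G(u,r[f]),\qquad u(0)=u_*,\qquad T=\cT(u,r[f]),\\
\mu\partial_xf=\lambda\,\beta(T,\Pi[f])\,\cQ_zf .
\end{cases}
\end{equation}
The first equation adds a bulk viscosity to the gas.

To state the boundary conditions, let $M^*=e^{-\eps/T^*(u)}$, and put $D=\Gamma-u\mu$. Here $u$ is evaluated at the end point in question. In the variables $(\eps,\mu)$,
\[
\mu\,dk=2\pi\,\mu D^{-3}d\mu\;\eps^2d\eps .
\]
Put $N_\pm=\int_{\pm\mu>0}|\mu|D^{-3}d\mu$, so that $N_+>N_-$. We impose
\begin{equation}\label{bc}
\begin{cases}
f=M^*, & x=L,\ \mu<0,\\[2pt]
\displaystyle f(\eps,\mu)=\Big(1-\frac{N_-}{N_+}\Big)M^*(\eps)+\frac1{N_+}\int_{-1}^0|\mu'|D'^{-3}f(\eps,\mu')\,d\mu', & x=-L,\ \mu>0 .
\end{cases}
\end{equation}
The second line is a convex combination of $M^*(\eps)$ and of outgoing values with the same $\eps$. Finally, let
\[
\cD=\int\chi\,(M-f)\log(M/f)\,dk\in[0,\infty].
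\]

\begin{Theorem}\label{slabthm}
There are $A>0$ and a compact set $\cZ\subset(0,\infty)^2$ with the following property. For every $L\ge1$, the problem \eqref{slab}, \eqref{bc} with $\lambda=1$ has a solution such that $z(x)\in\cZ$, $0\le f\le Aw$, $S_-\le\cS\le S_+$, and
\begin{equation}\label{diss}
\cS(x_2)-\cS(x_1)\ge\int_{x_1}^{x_2}\Big(\frac{LG^2}{T}+\beta\cD\Big)dx\qquad(x_1<x_2).
\end{equation}
\end{Theorem}

\begin{proof}
\textbf{Step 1.} The fixed point map.

By \eqref{Tstar}, $T^*$ is bounded on $(0,P/m]$. So there is $C_1\ge1$ such that, for $u\le P/m$, we have $M^*\le C_1w$, and $w(k')\le C_1w(k)$ whenever $\eps'=\eps$. Take $\delta=1/(2C_1)$ in Lemma \ref{source}, and put $A=2C_1(C_1+C_\delta)$.

Write $\hat f=\min(f_+,Aw)$. There is $T_1$ such that $\cT(u,r[\hat f])\le T_1$ for all $u\le P/m$ and all $f$. Let $\theta>0$ be a small number, fixed in Step 4. Let $\cO$ be the set of pairs $(u,f)\in C([-L,L];\R\times\cL)$ such that
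\[
\theta<u<P/m,\qquad \cT(u,r[\hat f])>\theta,\qquad \|f\|_{\cL}<A\|w\|_\cL+1\qquad\text{on }[-L,L],
\]
and
\[
u(-L)>u_+,\qquad u(L)<u_- .
\]
This set is open and bounded. For $(u,f)\in\overline\cO$, the state $z=(u,\cT(u,r[\hat f]))$ lies in $\cZ=[\theta,P/m]\times[\theta,T_1]$. Define $\cF_\lambda(u,f)=(\tilde u,\tilde f)$ by
\[
\tilde u(x)=u_*+\lambda L\int_0^xG(u,r[\hat f])\,dt,\qquad
\mu\partial_x\tilde f=\lambda\beta\big(\chi M+\cK\hat f-(\chi+\varsigma)\tilde f\big),
\]
where $\beta=\beta(T,\Pi[\hat f])$ and $\tilde f$ satisfies \eqref{bc} with the values $u(\pm L)$. We solve first for $\mu<0$, and then for $\mu>0$.

By \eqref{duh} and Lemma \ref{source}, $0\le\tilde f\le(C_1+C_\delta+\delta A)w$ for $\mu<0$. The reflection at $x=-L$ costs at most a factor $C_1$. Hence
\[
0\le\tilde f\le C_1(C_1+C_\delta+\delta A)w=Aw
\]
for all $k\in\R^3_*$. In particular, a fixed point has $\hat f=f$, and so it solves \eqref{slab}, \eqref{bc}. The constants $A$ and $T_1$ do not depend on $\theta$, $L$ or $\lambda$.

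\textbf{Step 2.} The map $(\lambda,u,f)\mapsto\cF_\lambda(u,f)$ is continuous and compact on $[0,1]\times\overline\cO$.

The functions $\tilde u$ are uniformly Lipschitz. By Lemma \ref{compton}(iii), the functions $\chi$, $\varsigma$, $M$ and $\cK\hat f$ are bounded and equicontinuous in $k$ on compact subsets of $\R^3_*$, uniformly in $x$ and in $(u,f)$. So by \eqref{duh}, the functions $\tilde f$ are equicontinuous in $(x,k)$ on compact subsets of $\{\mu<0\}$. The data at $x=-L$ are then locally equicontinuous in $\eps$, and the same conclusion follows on $\{\mu>0\}$. Together with $\tilde f\le Aw$, this gives relative compactness in $C([-L,L];\cL)$. Continuity follows from Lemma \ref{compton}(iii), dominated convergence in \eqref{duh}, and this compactness.

\textbf{Step 3.} The entropy flux of a fixed point in $\overline\cO$.

By (K1) and Lemma \ref{compton}(i), $\chi M/(\chi+\varsigma)\ge ce^{-C\nu}$ on $\cZ$. A bound of the same form holds for $M^*$. So \eqref{duh} and \eqref{bc} give $f\ge ce^{-C\nu}$, and $|\log f|\le C(1+\nu)$. These constants may depend on $\theta$; they serve only to justify the next computation.

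By (K1) and Lemma \ref{compton}, the functions $\nu\chi|M-f|$, $(1+\nu)\cK f$ and $(1+\nu)\varsigma f$ have an integrable majorant independent of $x$. Hence $r[f]$ is $C^1$, and $\Gamma F'-u\Pi'=\lambda\beta\int\eps\,\cQ_zf\,dk$. Using \eqref{id} and $\log M=-\eps/T$, we get
\[
m\,s(z)'=\frac{Gu'}T+\lambda\beta\int\log M\;\cQ_zf\,dk,\qquad
\mu\partial_x\eta(f)=\lambda\beta\Big(\log\frac Mf-\log M\Big)\cQ_zf .
\]
In the second identity, the term $\chi(M-f)\log(M/f)$ is non-negative and all other terms on the right are integrable. So we may integrate it in $x$ and $k$. With $g=f/M$, the symmetry of $W$ gives
\[
\int\log\frac Mf\,(\cK f-\varsigma f)\,dk=\frac12\iint\frac{W}{\nu\nu'}\big(g(k)-g(k')\big)\log\frac{g(k)}{g(k')}\,dk\,dk'\ge0 .
\]
Adding the two identities, we obtain
\begin{equation}\label{dissl}
\cS(x_2)-\cS(x_1)\ge\lambda\int_{x_1}^{x_2}\Big(\frac{LG^2}T+\beta\cD\Big)dx .
\end{equation}

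Next we consider the end points. Since $\int\mu\eps M^*dk=aT^{*4}u$, the relation $T=\cT(u,r[f])$ and \eqref{Tstar} give
\begin{equation}\label{en}
mc_v(T-T^*)+\int\mu\eps\,(f-M^*)\,dk=0 .
\end{equation}

At $x=L$, concavity gives $\log T\le\log T^*+(T-T^*)/T^*$, and
\[
\mu\,\eta(f)\le\mu\,\eta(M^*)+\mu\,\frac{\eps}{T^*}(f-M^*)\qquad\text{for }\mu>0 .
\]
For $\mu<0$ the last relation is an equality, by \eqref{bc}. With \eqref{en}, this yields $\cS(L)\le\Psi(u(L))$.

At $x=-L$, condition \eqref{bc} implies $\int_{-1}^1\mu D^{-3}(f-M^*)\,d\mu=0$ for each $\eps$. So $T=T^*$ by \eqref{en}. Jensen's inequality, applied as in \cite{DG}, gives for each $\eps$
\[
N_+\,\eta(f|_{\mu>0})\ge(N_+-N_-)\,\eta(M^*)+\int_{-1}^0|\mu|D^{-3}\eta(f)\,d\mu .
\]
Thus $\Sigma[f]\ge\Sigma[M^*]$, and $\cS(-L)\ge\Psi(u(-L))$.

On $\overline\cO$ we have $u(-L)\ge u_+$ and $u(L)\le u_-$. Lemma \ref{eos} therefore gives
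\begin{equation}\label{chain}
S_-\le\Psi(u(-L))\le\cS(-L)\le\cS(x)\le\cS(L)\le\Psi(u(L))\le S_+ .
\end{equation}

\textbf{Step 4.} There is no fixed point on $\partial\cO$.

Let $(u,f)\in\overline\cO$ be a fixed point. If $u(-L)=u_+$ or $u(L)=u_-$, then \eqref{chain} shows that $\cS$ is constant. By \eqref{dissl}, $\lambda G\equiv0$, so $u\equiv u_*$. This contradicts $u_+<u_*<u_-$.

Suppose that $u(x_0)=P/m$. Then $\lambda>0$ and $x_0<L$, because $u_*<u_-<P/m$. Since $x_0$ is a maximum point, $u'(x_0)\le0$. So $G\le0$ and $\tilde p>0$ at $x_0$. The second identity in \eqref{id} then gives $mu(x_0)<P$, a contradiction.

The bound $f\le Aw$ shows that the constraint on $\|f\|_\cL$ is strict. It also shows that $|\Sigma[f]|\le C$, with $C$ independent of $\theta$, $L$ and $\lambda$. By \eqref{chain},
\[
c_v\log T+R\log u\ge(S_--C)/m .
\]
Since $T\le T_1$ and $u\le P/m$, both $u$ and $T$ are bounded below by a positive constant independent of $\theta$, $L$ and $\lambda$. We fix $\theta$ smaller than this constant, than $u_*$, and than $T^*(u_*)$. Then all the inequalities defining $\cO$ are strict.

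\textbf{Step 5.} The degree.

The constant pair $y_*=(u_*,M_{(u_*,T^*(u_*))})$ lies in $\cO$. The first component of $\cF_0$ is always $u_*$, and $\cF_0(u,f)=y_*$ whenever $u\equiv u_*$. So $y_*$ is the only fixed point of $t\cF_0+(1-t)y_*$, for each $t\in[0,1]$. By the homotopy invariance of the Leray--Schauder degree \cite{Deimling},
\[
\deg(I-\cF_1,\cO,0)=\deg(I-\cF_0,\cO,0)=\deg(I-y_*,\cO,0)=1 .
\]
Hence $\cF_1$ has a fixed point in $\cO$. It has the stated properties by \eqref{dissl} and \eqref{chain}.
\end{proof}

\section{Shock profiles as limits of slab solutions}\label{s4}

\subsection{Compactness}

Keep $A$ and $\cZ$ from Theorem \ref{slabthm}, and let $r_1$ bound $|r[f]|$ for $0\le f\le Aw$. The set
\[
\mathcal M=\big\{(u,r):\ |r|\le r_1,\ (u,\cT(u,r))\in\cZ,\ G(u,r)=0\big\}
\]
is compact. By \eqref{two}, the continuous map $(u,r)\mapsto\big(r,s(u,\cT(u,r))\big)$ is injective on $\mathcal M$. So there is a continuous function $\Theta$, defined on the compact image, such that
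\begin{equation}\label{theta}
u=\Theta(r,s)\qquad\text{on }\mathcal M .
\end{equation}
This lets us recover the gas velocity from the monotone quantity $\cS$.

\begin{Lemma}\label{compact}
Let $(z_n,f_n)$ be defined on intervals that exhaust $\R$, with $z_n\in\cZ$ and $0\le f_n\le Aw$. Write $r_n=r[f_n]$, $\Sigma_n=\Sigma[f_n]$ and $\beta_n=\beta(T_n,\Pi_n)$. Suppose that
\[
T_n=\cT(u_n,r_n),\qquad \mu\partial_xf_n=\beta_n\cQ_{z_n}f_n,\qquad G(u_n,r_n)\to0\ \text{ in }L^2_{\rm loc}(\R),
\]
and that
\begin{equation}\label{ent}
S_-\le\cS_n\le S_+,\qquad \cS_n(x_2)-\cS_n(x_1)\ge\int_{x_1}^{x_2}\beta_n\cD_n\,dx\quad(x_1<x_2).
\end{equation}
Then a subsequence converges to a pair $(z,f)$ that satisfies (i) and (ii) of Definition \ref{def}, and \eqref{ent} with $\beta=1$. The convergence holds in the following sense:
\begin{itemize}
\item[-] $z_n\to z$ a.e., and $f_n\to f$ pointwise on $\R\times\R^3_*$;
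\item[-] $r_n\to r[f]$ and $\Sigma_n\to\Sigma[f]$ locally uniformly;
\item[-] $\cS_n\to\cS$ at the continuity points of $\cS$.
\end{itemize}
If $\cS$ is constant, then $(z,f)\equiv(z_i,M_{z_i})$ and $\cS=S_i$, for one $i\in\{+,-\}$.
\end{Lemma}

\begin{proof}
\textbf{Step 1.} The gas variables.

The derivatives $\partial_xf_n$ are uniformly bounded for $k$ in compact subsets of $\R^3_*$, and $f_n\le Aw$. So the maps $x\mapsto f_n(x,\cdot)\in\cL$, $r_n$ and $\Sigma_n$ are equicontinuous. By the theorems of Arzel\`a--Ascoli and Helly, we may pass to a subsequence such that:
\begin{itemize}
\item[-] $f_n(x,\cdot)/w\rightharpoonup\bar f(x,\cdot)/w$ weakly-$*$ in $L^\infty$, for every $x$;
\item[-] $r_n\to r$ and $\Sigma_n\to\Sigma$ locally uniformly;
\item[-] $\cS_n$ tends to a right-continuous non-decreasing function $\cS$, at its continuity points;
\item[-] $G(u_n,r_n)\to0$ a.e.
\end{itemize}
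For a.e.\ $x$, every cluster point $\hat u$ of $u_n(x)$ satisfies $(\hat u,r(x))\in\mathcal M$ and has entropy $(\cS(x)-\Sigma(x))/m$. By \eqref{theta}, $z_n\to z$ a.e., where
\begin{equation}\label{u}
u=\Theta\big(r,(\cS-\Sigma)/m\big),\qquad T=\cT(u,r).
\end{equation}
The domain of $\Theta$ is closed, so \eqref{u} makes sense at every $x$. It defines a right-continuous function with left limits, and $G(u,r)=0$ everywhere. Since $\Pi\ge0$, the bounds \eqref{apriori} hold. Hence $\beta_n\to1$ a.e.

\textbf{Step 2.} The photons.

By Lemma \ref{compton}(iii), $\cK_{z_n}f_n\to\cK_z\bar f$ for a.e.\ $x$ and all $k\ne0$. Fix $k$ with $\mu>0$. In \eqref{duh} for $f_n$, let first $n\to\infty$ and then $y\to-\infty$. Since $\chi+\varsigma\ge c(k)>0$ on $\cZ$, the term containing $f_n(y,k)$ disappears. We obtain
\[
f_n(x,k)\to f(x,k):=\int_{-\infty}^xe^{-\tau(t,x)}\frac1\mu(\chi M+\cK\bar f)\,dt,
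\]
where $\tau$ is computed with $\beta=1$. The case $\mu<0$ is symmetric. By dominated convergence, $\bar f=f$, $r=r[f]$ and $\Sigma=\Sigma[f]$. So $(z,f)$ solves \eqref{sys}, and $\cS$ is its entropy flux. Fatou's lemma gives \eqref{ent} with $\beta=1$, first at continuity points of $\cS$ and then everywhere.

\textbf{Step 3.} Constant entropy flux.

If $\cS$ is constant, then $\cD=0$ a.e. So for a.e.\ $x$ we have $f(x,\cdot)=M_{z(x)}$, and $z(x)$ is an equilibrium state with fluxes $E$ and $P$. By Lemma \ref{eos}, $z(x)\in\{z_-,z_+\}$. As $S_-\ne S_+$, the value of $\cS$ selects the same state for a.e.\ $x$. By right-continuity, the conclusion holds for all $x$.
\end{proof}

\subsection{The limit $L\to\infty$}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} An entire solution.

Let $(z_n,f_n)$ be given by Theorem \ref{slabthm} with $L=n$. By \eqref{diss},
\[
\int_{-n}^nG(u_n,r_n)^2\,dx\le T_1(S_+-S_-)/n .
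\]
So Lemma \ref{compact} applies. It yields a pair $(z,f)$ on $\R$ that satisfies (i) and (ii) of Definition \ref{def}.

\textbf{Step 2.} The entropy flux is not constant.

Suppose that it is. Then $(z,f)\equiv(z_i,M_{z_i})$ for some $i$; put $r_i=r[M_{z_i}]$. The monotone functions $\cS_n$ converge to $S_i$ uniformly on $[0,1]$. Therefore $s(z_n)\to s(z_i)$ and $r_n\to r_i$ uniformly on $[0,1]$.

Each $u_n$ is continuous, $u_n(0)=u_*$, and $u_n(x)\to u_i$ for some $x\in(0,1)$. So every number $v$ strictly between $u_*$ and $u_i$ is attained by $u_n$ on $[0,1]$, for all large $n$. In the limit we get
\[
\cT(v,r_i)\ge\theta,\qquad s\big(v,\cT(v,r_i)\big)=s(z_i)
\]
for all such $v$. By \eqref{id}, $G(\cdot,r_i)$ then vanishes on an interval. This contradicts \eqref{two}.

\textbf{Step 3.} The end states.

Let $x_n\to+\infty$. The translates $(z,f)(\cdot+x_n)$ satisfy the hypotheses of Lemma \ref{compact}, with $G=0$ and $\beta=1$. Any limit has the constant entropy flux $\cS(+\infty)$. Hence $\cS(+\infty)=S_i$ for some $i$, and $f(x_n,\cdot)\to M_{z_i}$ in $\cL$ along a subsequence. Then $r$ and $\Sigma$ converge along this subsequence, and \eqref{u} gives $z(x_n)\to z_i$. The index $i$ does not depend on the sequence, so the limits exist as $x\to+\infty$.

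The same argument applies at $-\infty$. By Step 2, $\cS(-\infty)<\cS(+\infty)$. So the limit is $z_-$ at $-\infty$ and $z_+$ at $+\infty$, and $(z,f)$ is a shock profile.

\textbf{Step 4.} The converse.

The end states of a profile are equilibrium states with the fluxes $E$ and $P$. The upstream entropy flux is at most the downstream one. If the two states differ, Lemma \ref{eos} shows that the upstream state is the supersonic one.
\end{proof}

By \eqref{u}, the gas variables jump only where the monotone function $\cS$ jumps. At such a point $r$ and $\Sigma$ are continuous, and $s$ increases. By Lemma \ref{eos} with $a=0$, the gas then passes from a supersonic to a subsonic state, relative to its own sound speed. This justifies the second comment after Theorem \ref{main}.

\section{Decay of the spectrum}\label{s5}

\begin{Theorem}\label{tail}
For every shock profile and every $b\ge5$, there is $C_b$ such that $f(x,k)\le C_b(1+\nu)^{-b}$ on $\R\times\R^3_*$.
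\end{Theorem}

\begin{proof}
For $t>0$, put $\phi=(1+\nu)^{-b}+tw$ and $A_t=\sup f/\phi$. This number is finite, because $f\le Cw$. By Lemma \ref{compton}, there is $\nu_1$, independent of $t$, such that $\cK\phi\le\frac12\varsigma\phi$ for $\nu\ge\nu_1$. For such $\nu$, formula \eqref{duh} with $y\to\mp\infty$ gives
\[
f\le\sup_x\frac{\chi M+\cK f}{\chi+\varsigma}\le C(1+\nu)^{-b}+\tfrac12A_t\phi .
\]
For $\nu\le\nu_1$ we have $f\le Cw\le C'(1+\nu)^{-b}$. Hence $A_t\le\max(C,C')+\frac12A_t$, so $A_t$ is bounded independently of $t$. Now let $t\to0$.
\end{proof}

We end with the questions that this paper leaves open.
\begin{itemize}
\item[-] We have not proved that the profile is unique up to translation, that it is stable, or that it has only finitely many subshocks.
\item[-] Absorption is needed at low frequencies in Lemma \ref{source}, and it forces a zero chemical potential in the end states. Photon-conserving shocks, where $\kappa\equiv0$, are not covered.
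\item[-] Induced scattering makes the transfer equation quadratic in $f$, and the averaging property of \eqref{duh} is lost. Our argument does not cover it. Electron--positron pairs, which matter in the hottest shocks \cite{BKSW,Bel}, are also outside the model.
\end{itemize}

\end{document}
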